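\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dfin}{\mathcal{D}_{fin}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The big $q$-Jacobi function transform by contour integration]
{The big $q$-Jacobi function transform\\ by contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

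\begin{abstract}
We give a short proof of the theorem of Koelink and Stokman that the big
$q$-Jacobi function transform is unitary. The Plancherel formula is obtained by
computing one contour integral of the Green function in two ways. The integrand
contains a quadratic factor which vanishes where the contour crosses the real
axis, so that a Cauchy--Schwarz bound for the Green function is sufficient.
Surjectivity is read off from the same Green function. The proof covers all
admissible parameters. It uses no spectral theory of unbounded operators, and
the only basic hypergeometric identities it needs are the $q$-Gauss sum and one
two-term ${}_3\phi_2$ transformation.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic analysis on the quantum group $SU_q(1,1)$ gives rise to three
$q$-analogues of the Jacobi function transform, see \cite{KS2}, \cite{KS3}. The
little $q$-Jacobi function transform was inverted by Kakehi, Masuda and Ueno
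\cite{KMU} and Kakehi \cite{K}. The big $q$-Jacobi function transform and the
Askey-Wilson function transform are due to Koelink and Stokman \cite{KS},
\cite{KS4}. The big $q$-Jacobi function transform acts on functions on a
$q$-interval which accumulates at the origin from both sides, and its kernel is
an eigenfunction of a second order $q$-difference operator $L$. The main theorem
of \cite{KS}, Theorem 9.1, states that it is an isometric isomorphism onto the
$L^2$-space of an explicit measure, and gives its inverse.

The proof in \cite{KS} is by spectral analysis. The operator $L$ is shown to be
self-adjoint on a suitable domain. The $c$-function expansion is derived from a
three-term ${}_3\phi_2$ transformation. For generic parameters the asymptotic
solution is carried through the origin by means of a further ${}_3\phi_2$
solution, whose Wronskian is evaluated with a theta function identity. The
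continuous and discrete parts of the spectral measure are then computed
separately, and surjectivity is proved by an asymptotic analysis leading to the
Dirichlet kernel. Finally the genericity conditions are removed by a limit in
the Plancherel formula. Groenevelt \cite{Gr} follows the same plan for the
vector-valued version of the transform. In the Askey-Wilson case \cite{KS4}
spectral theory is avoided by self-duality. The big $q$-Jacobi function
transform is not self-dual, and the limit transition to it given in \cite{KS3}
is formal. We know of no other proof of the theorem.

In this paper we prove the theorem by Cauchy's residue theorem. For finitely
supported $f$ the Green function gives a solution $u$ of $(L-\mu)u=f$, and
summation by parts shows that $\|u\|\leq\|f\|/|\im\mu|$. We integrate
$\langle u,f\rangle$ over a large ellipse in the $\mu$-plane, against a
quadratic polynomial which vanishes at the two real points of the ellipse. These
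zeros cancel the factor $1/|\im\mu|$, and the integral tends to $\|f\|^2$. Moving
the contour shows that the same integral is a truncated Plancherel integral, with
its continuous and discrete parts together. Surjectivity follows by taking $f$
supported at the end-point of the $q$-interval, since $u$ is then mapped to a
Cauchy kernel.

The preparations are also shorter. A convergent product of $2\times2$ matrices
carries every solution through the origin, for all parameters. The $c$-function
expansion follows from one leading asymptotic term. Non-generic parameters need
attention only in the value of an individual point mass.

The theorem, the two eigenfunctions, the Wronskian and the Green kernel are those
of \cite{KS}, but no result of that paper is assumed. Contour integration of the
Green function is the classical method of Titchmarsh \cite{T}; see also Bennewitz
and Everitt \cite{BE} for a treatment of Sturm-Liouville expansions without
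operator theory. Shifting a contour after splitting the spherical function by
its $c$-function expansion is familiar from Koornwinder \cite{Ko} and Rosenberg
\cite{Ro}. The quadratic factor is borrowed from Newman's proof \cite{N} of the
prime number theorem. What we contribute is the combination of these tools into
a short and complete proof.

The paper is built up as follows. In section 2 we introduce $L$ and solve its
eigenvalue equation across the origin. In section 3 we construct the two
eigenfunctions and derive the $c$-function expansion. In section 4 we define the
Plancherel measure and express it by a contour integral. In section 5 we estimate
the Green function. In section 6 we state and prove the main theorem.

{\it Notations:} The base $q$ lies in $(0,1)$, and $q$-shifted factorials and
basic hypergeometric series are written as in \cite{GR}. We put
$\theta(x)=(x,q/x;q)_\infty$, so that
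\begin{equation}\label{theta}
\theta(x)=\theta(q/x),\qquad
\theta(q^{-k}x)=(-x)^kq^{-k(k+1)/2}\theta(x),\quad k\in\ZZ.
\end{equation}
Several arguments of $\theta$, or an exponent $\pm$ in an argument, indicate a
product. The unit circle is $\TT$, and $\DD=\{\gamma\in\CC\mid 0<|\gamma|<1\}$.
Circles are oriented counterclockwise. Numbers quoted from \cite{KS} refer to
the arXiv version.

\section{The $q$-difference operator and its solutions at the origin}

Throughout the paper $z>0$ and $(a,b,c)\in V$, where
\[
V=\{(a,b,c)\mid a,b,c>0,\ \ ab,ac,bc<1\}.
\]
Write $x_n=zq^{-n}$, and let $I$ be the union of $I_-=\{-q^k\}_{k\geq0}$ and
$I_+=\{x_n\}_{n\in\ZZ}$. For $f:I\to\CC$ we define
\[
(Lf)(x)=A(x)\bigl(f(qx)-f(x)\bigr)+B(x)\bigl(f(x/q)-f(x)\bigr),
\]
\[
A(x)=\frac{(1+abx)(1+acx)}{bcx^2},\qquad B(x)=\frac{(1+x)(q+bcx)}{bcx^2}.
\]
At $x=-1$, where $B$ vanishes, the second term is omitted. Note that $A>0$ on $I$
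and $B>0$ on $I_+$. Let $\cH$ be the Hilbert space of functions on $I$ with inner
product
\[
\langle f,g\rangle=\sum_{x\in I}f(x)\overline{g(x)}\,|w(x)|,\qquad
w(x)=(1-q)x\,\frac{(-qx,-bcx;q)_\infty}{(-abx,-acx;q)_\infty}.
\]
This is the Jackson $q$-integral used in \cite{KS}; the sign of $w(x)$ is that of
$x$. We use the same bracket whenever the sum converges absolutely. The finitely
supported functions form a dense subspace $\Dfin$, which is preserved by $L$.

By \eqref{theta} we have for $\alpha,\beta>0$
\begin{equation}\label{ratio}
\frac{(-\alpha x_n;q)_\infty}{(-\beta x_n;q)_\infty}\sim
\Bigl(\frac{\alpha}{\beta}\Bigr)^n\frac{\theta(-\alpha z)}{\theta(-\beta z)},
\qquad n\to\infty.
\end{equation}
Hence, as $n\to\infty$,
\begin{equation}\label{winf}
A(x_n)\to a^2,\qquad w(x_n)\sim Ka^{-2n},\qquad
K=(1-q)z\,\frac{\theta(-qz,-bcz)}{\theta(-abz,-acz)}>0.
\end{equation}

Put $(\partial f)(x)=w(x)A(x)\bigl(f(x)-f(qx)\bigr)$ and define the Wronskian by
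\[
W(f,g)(x)=(g\,\partial f-f\,\partial g)(x)
=w(x)A(x)\bigl(f(x)g(qx)-f(qx)g(x)\bigr).
\]
Since $w(x)A(x)=w(qx)B(qx)$, we have
\begin{align}
w(x)(Lf)(x)&=(\partial f)(x/q)-(\partial f)(x),\label{div}\\
w(x)(g\,Lf-f\,Lg)(x)&=W(f,g)(x/q)-W(f,g)(x),\label{lagrange}
\end{align}
where the terms at $x/q$ are omitted for $x=-1$. We call $f$ \emph{regular} if
$f(x)$ and $(\partial f)(x)$ have limits as $x\to0$ in $I$, the same from both
sides. Since $xw(x)A(x)$ has a limit at $0$, the restriction to $I$ of a function
which is analytic at $0$ is regular.

\begin{lem}\label{sym}
Let $f$ and $g$ be regular, with $Lf$ and $Lg$ bounded near $0$. Suppose that
$f(x_n)=\cO(\rho^na^n)$ and $g(x_n)=\cO(a^n)$ as $n\to\infty$, where $0<\rho<1$.
Then $\langle Lf,g\rangle=\langle f,Lg\rangle$.
\end{lem}

\begin{proof}
Both sums converge absolutely, by \eqref{winf} and because $w(x)=\cO(x)$ at $0$.
By \eqref{lagrange} their difference telescopes to the limit of
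\[
W(f,\overline g)(-q^n)-W(f,\overline g)(zq^n)+W(f,\overline g)(x_n),
\qquad n\to\infty.
\]
The first two terms cancel in the limit by regularity. The third is
$\cO(\rho^n)$.
\end{proof}

For $\mu\in\CC$ let $V_\mu$ be the space of regular functions satisfying
$Lf=\mu f$ on $I\setminus\{-1\}$.

\begin{lem}\label{origin}
For each $x\in I$ the map $f\mapsto\bigl(f(x),f(qx)\bigr)$ is a bijection
$V_\mu\to\CC^2$. Its inverse, evaluated at any point of $I$, is entire in $\mu$
and continuous in $(\mu,a,b,c)$. The Wronskian of $f,g\in V_\mu$ is constant on
$I$.
\end{lem}

\begin{proof}
Let $Y$ be the column vector $(f,\partial f)$. By \eqref{div}, the equation
$Lf=\mu f$ on $I\setminus\{-1\}$ is equivalent to the system $Y(qx)=T(x)Y(x)$,
$x\in I$, where
\[
T(x)=\begin{pmatrix}1&0\\-\mu w(qx)&1\end{pmatrix}
\begin{pmatrix}1&-\bigl(w(x)A(x)\bigr)^{-1}\\0&1\end{pmatrix}.
\]
We have $\det T(x)=1$ and $T(x)=\mathrm{Id}+\cO(x)$ as $x\to0$. So the product
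\[
\Pi(x)=\lim_{k\to\infty}T(q^kx)\cdots T(qx)T(x)
\]
converges, locally uniformly in $(\mu,a,b,c)$, and has determinant $1$. Any
solution satisfies $Y(q^kx)\to\Pi(x)Y(x)$. Hence the elements of $V_\mu$
correspond to the solutions $Y(x)=\Pi(x)^{-1}v$, with the same $v\in\CC^2$ on
$I_-$ and $I_+$. This proves the first two assertions. The Wronskian is the
determinant of two such solutions, so it does not depend on $x$.
\end{proof}

\section{Eigenfunctions and the $c$-function expansion}

For $\gamma\in\CC^*$ we write
\[
\mu(\gamma)=-1-a^2+a(\gamma+\gamma^{-1})=-(1-a\gamma)(1-a/\gamma).
\]
The big $q$-Jacobi function is
\begin{equation}\label{phi}
\phi_\gamma(x)={}_3\phi_2\left(\begin{matrix}a\gamma,\ a/\gamma,\ -1/x\\
ab,\ ac\end{matrix};q,-bcx\right),\qquad |x|<1/bc.
\end{equation}
Its eigenvalue equation is due to Gupta, Ismail and Masson \cite{GIM}. We include
the short verification.

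\begin{lem}\label{philem}
The series \eqref{phi} extends uniquely to a solution of
$L\phi_\gamma=\mu(\gamma)\phi_\gamma$ on all of $I$, the point $-1$ included. It
is regular and $\phi_\gamma(-1)=1$. For each $x\in I$, $\phi_\gamma(x)$ is an
entire function of $\mu(\gamma)$, real on the real axis and continuous in
$(\gamma,a,b,c)$.
\end{lem}

\begin{proof}
We have $\phi_\gamma=\sum_{n\geq0}d_ne_n$ with
\[
e_n(x)=\prod_{j=0}^{n-1}(x+q^j),\qquad
d_n=\frac{(a\gamma,a/\gamma;q)_n}{(q,ab,ac;q)_n}(-bc)^n.
\]
The series converges locally uniformly in $x$ and in the parameters for
$|x|<1/bc$, so it is analytic at $x=0$. From
$e_n(x)-e_n(qx)=(1-q^n)xe_{n-1}(x)$ and $(1+x)e_{n-1}(x/q)=q^{1-n}e_n(x)$ we get
\[
Le_n=\mu(aq^n)e_n+\beta_ne_{n-1},\qquad
\beta_n=\frac{q^{1-n}}{bc}(1-q^n)(1-abq^{n-1})(1-acq^{n-1}).
\]
Since $\beta_{n+1}d_{n+1}=\bigl(\mu(\gamma)-\mu(aq^n)\bigr)d_n$, the eigenvalue
equation follows termwise for $0<|x|<q/bc$, and also for $x=-1$, where the sums
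terminate. This covers $I_-$ and the small points of $I_+$. As $B>0$ on $I_+$,
the equation defines $\phi_\gamma$ recursively at the remaining points. The last
assertion holds because $d_n$ is a real polynomial in $\mu(\gamma)$.
\end{proof}

For the asymptotic solution the Frobenius method suffices, and no closed form is
needed. Let
$\Omega=\{\gamma\in\CC^*\mid\gamma^2\neq q^{-1},q^{-2},\ldots\}$.

\begin{lem}\label{Philem}
For $\gamma\in\Omega$ there is a function $\Phi_\gamma\in V_{\mu(\gamma)}$ with
$\Phi_\gamma(x_n)\sim(a\gamma)^n$ as $n\to\infty$, such that each
$\Phi_\gamma(x)$, $x\in I$, is analytic in $\gamma$ and continuous in
$(\gamma,a,b,c)$.
\end{lem}

\begin{proof}
Write $A(x)=\sum_{j=0}^2A_jx^{-j}$ and $B(x)=\sum_{j=0}^2B_jx^{-j}$. The function
$E_s(x_n)=(as)^n$ on $I_+$ satisfies
\[
LE_s=\sum_{j=0}^2h_j(s)E_{q^js},\qquad
h_j(s)=z^{-j}\Bigl(A_j\bigl((as)^{-1}-1\bigr)+B_j(as-1)\Bigr),
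\]
and $h_0(s)=\mu(s)$. So $\sum_{k\geq0}C_kE_{q^k\gamma}$ is a formal solution if
$C_{-1}=0$, $C_0=1$ and
\[
a\gamma^{-1}q^{-k}(1-q^k)(1-q^k\gamma^2)\,C_k
=-h_1(q^{k-1}\gamma)C_{k-1}-h_2(q^{k-2}\gamma)C_{k-2},\qquad k\geq1.
\]
The coefficients on the right are $\cO(q^{-k})$. On each compact subset of
$\Omega\times V$ we therefore have $|C_k|\leq R^k$ for some $R$. Thus
$\Phi_\gamma(x_n)=(a\gamma)^n\sum_kC_kq^{kn}$ converges uniformly there, and
solves the eigenvalue equation, for all large $n$. Lemma \ref{origin} extends it
to an element of $V_{\mu(\gamma)}$ with the stated properties.
\end{proof}

We put $t=-q/abcz$ and define the $c$-function by
\begin{equation}\label{cfun}
\cc(\gamma)=\frac{(a/\gamma,b/\gamma,c/\gamma;q)_\infty\,\theta(t/\gamma)}
{(ab,ac,\gamma^{-2};q)_\infty\,\theta(-bcz)}.
\end{equation}
The next proof uses the two identities that we quote. The first is the $q$-Gauss
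sum \cite[(1.5.1)]{GR},
\begin{equation}\label{gauss}
{}_2\phi_1\left(\begin{matrix}a_1,\ a_2\\ b_1\end{matrix};q,Z\right)
=\frac{(b_1/a_1,b_1/a_2;q)_\infty}{(b_1,Z;q)_\infty},\qquad
Z=\frac{b_1}{a_1a_2},\quad|Z|<1.
\end{equation}
The second is Hall's transformation \cite[(3.2.10)]{GR}: if
$Z=b_1b_2/a_1a_2a_3$ and $|Z|,|a_1|<1$, then
\begin{equation}\label{hall}
{}_3\phi_2\left(\begin{matrix}a_1,a_2,a_3\\ b_1,b_2\end{matrix};q,Z\right)
=\frac{(a_1,a_2Z,a_3Z;q)_\infty}{(b_1,b_2,Z;q)_\infty}\,
{}_3\phi_2\left(\begin{matrix}b_1/a_1,b_2/a_1,Z\\ a_2Z,a_3Z\end{matrix};
q,a_1\right).
\end{equation}

\begin{prop}\label{cprop}
For $\gamma\in\Omega$ we have
\begin{equation}\label{W}
W(\gamma):=W(\Phi_\gamma,\phi_\gamma)=aK(\gamma-\gamma^{-1})\,\cc(\gamma^{-1}),
\end{equation}
and for $\gamma^2\notin q^{\ZZ}$ we have, on all of $I$,
\begin{equation}\label{cexp}
\phi_\gamma=\cc(\gamma)\Phi_\gamma+\cc(\gamma^{-1})\Phi_{\gamma^{-1}}.
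\end{equation}
\end{prop}

\begin{proof}
Let first $0<\gamma<\min(1,1/a)$. For small $x>0$, \eqref{hall} gives
\[
\phi_\gamma(x)=\frac{(a\gamma,bc,-abcx/\gamma;q)_\infty}{(ab,ac,-bcx;q)_\infty}
\sum_{j=0}^\infty\frac{(b/\gamma,c/\gamma;q)_j}{(q,bc;q)_j}\,
\frac{(-bcx;q)_j}{(-abcx/\gamma;q)_j}(a\gamma)^j.
\]
The right hand side is analytic for $\operatorname{Re}x>0$. It therefore
satisfies the eigenvalue equation for all $x>0$, and equals $\phi_\gamma$ on
$I_+$. For $x>0$ the second quotient in the sum lies between $0$ and
$\max(1,\gamma/a)^j$, and it tends to $(\gamma/a)^j$ as $x\to\infty$. The terms
are thus $\cO\bigl(\max(a\gamma,\gamma^2)^j\bigr)$, uniformly in $x$. By dominated
convergence and \eqref{gauss} the sum tends to
$(b\gamma,c\gamma;q)_\infty/(bc,\gamma^2;q)_\infty$. With \eqref{ratio} and
$\theta(-abcz/\gamma)=\theta(t\gamma)$ we obtain
\[
\lim_{n\to\infty}(\gamma/a)^n\phi_\gamma(x_n)=\cc(\gamma^{-1}).
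\]
Now compute the constant $W(\Phi_\gamma,\phi_\gamma)$ at $x_n$ and let
$n\to\infty$, using \eqref{winf}. This proves \eqref{W} for
$0<\gamma<\min(1,1/a)$, hence on $\Omega$ by analytic continuation.

For $\gamma^2\notin q^\ZZ$ the same limit gives
$W(\Phi_\gamma,\Phi_{\gamma^{-1}})=aK(\gamma-\gamma^{-1})\neq0$. So
$\Phi_\gamma$ and $\Phi_{\gamma^{-1}}$ form a basis of $V_{\mu(\gamma)}$. The
coefficients of $\phi_\gamma=\phi_{\gamma^{-1}}$ in this basis are determined by
\eqref{W} at $\gamma$ and at $\gamma^{-1}$, which gives \eqref{cexp}.
\end{proof}

\section{The Plancherel measure}

At most one of $a,b,c$ is $\geq1$, and $t<0$. So the zeros of
$(a\gamma,b\gamma,c\gamma;q)_\infty\theta(t\gamma)$ in $\DD\cup\TT$ are real and
simple. Those at $\pm1$, if any, cancel against $(\gamma^2;q)_\infty$. It follows
that $1/\cc(\gamma^{-1})$ is analytic on $\DD\cup\TT$, except for simple poles at
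the points of
\[
S=\bigl\{1/eq^k\bigm| e\in\{a,b,c\},\ k\geq0,\ eq^k>1\bigr\}\cup
\bigl\{1/tq^k\bigm| k\in\ZZ,\ tq^k<-1\bigr\}.
\]
The Plancherel measure $\nu$ lives on $\TT\cup S$ and is built from the weight
\[
\Delta(\gamma)=\frac{1}{K\cc(\gamma)\cc(\gamma^{-1})}
=\frac{M\,(\gamma^{\pm2};q)_\infty}
{(a\gamma^{\pm1},b\gamma^{\pm1},c\gamma^{\pm1};q)_\infty\,
\theta(t\gamma^{\pm1})},
\]
where $M=(ab,ac;q)_\infty^2\theta(-bcz)^2/K$. On $\TT$ we set
$d\nu(\gamma)=\Delta(\gamma)\,d\gamma/4\pi i\gamma$, which is a positive measure.
For $\tilde\gamma\in S$ with $\tilde\gamma^2\notin q^\ZZ$ we set
\begin{equation}\label{mass}
\nu(\{\tilde\gamma\})=-\Res_{\gamma=\tilde\gamma}\frac{\Delta(\gamma)}{\gamma}
=\Res_{\gamma=1/\tilde\gamma}\frac{\Delta(\gamma)}{\gamma}.
\end{equation}
Write $s=1/\tilde\gamma$. If $s=eq^k$, and $e',e''$ are the other two of the
parameters $a,b,c$, the residue is
\begin{equation}\label{masspos}
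\nu(\{\tilde\gamma\})=\frac{M\,(s^{-2};q)_\infty}
{(q^{-k},es;q)_k\,(q,e's^{\pm1},e''s^{\pm1};q)_\infty\,\theta(ts^{\pm1})}.
\end{equation}
If $s=tq^k$, then by \eqref{theta} it is
\begin{equation}\label{massneg}
\nu(\{\tilde\gamma\})=\frac{M\,(1-s^{-2})\,s^{-2k}q^{k(k+1)}}
{(q,q,as^{\pm1},bs^{\pm1},cs^{\pm1};q)_\infty}.
\end{equation}
Both $(q^{-k};q)_k$ and $(es;q)_k$ have sign $(-1)^k$, and all other factors are
positive. So \eqref{masspos} and \eqref{massneg} are positive and continuous in
$(a,b,c)\in V$ as long as $|s|>1$. We use them to define the masses also when
$\tilde\gamma^2\in q^\ZZ$.

\begin{rem}
This is the measure of \cite{KS}, where the masses are likewise defined by the
residue \eqref{mass} and by continuity. The closed form
\cite[(8.10)]{KS} of the residue at the negative points contains misprints; as
printed it is negative for odd $k$. It agrees with \eqref{massneg} once the sign
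$(-1)^k$ is deleted and $-1/a^2bc$, $-1/ab^2c$, $-1/abc^2$ are multiplied by
$q^2/z$.
\end{rem}

\begin{lem}\label{shift}
{\bf(i)} For $\tilde\gamma\in S$ and $x\in I$ we have
\[
\nu(\{\tilde\gamma\})\,\phi_{\tilde\gamma}(x)
=-\Phi_{\tilde\gamma}(x)\Res_{\gamma=\tilde\gamma}
\frac{1}{K\gamma\,\cc(\gamma^{-1})}.
\]
{\bf(ii)} Let $F(\gamma)=F(\gamma^{-1})$ be analytic on $\CC^*$, let $x\in I$, and
let $0<r<1$ with $\pm r\notin S$. Then
\[
\frac{1}{2\pi i}\oint_{|\gamma|=r}F(\gamma)
\frac{\Phi_\gamma(x)}{K\cc(\gamma^{-1})}\frac{d\gamma}{\gamma}
=\int_{|\gamma|>r}F(\gamma)\phi_\gamma(x)\,d\nu(\gamma).
\]
\end{lem}

\begin{proof}
{\bf(i)} If $\tilde\gamma^2\notin q^\ZZ$, then
$\phi_{\tilde\gamma}=\cc(\tilde\gamma)\Phi_{\tilde\gamma}$ by \eqref{cexp}, and
the claim is \eqref{mass}. Otherwise multiply $a,b,c$ by a factor $\lambda<1$
close to $1$. This moves $\tilde\gamma$ to $\lambda^{-1}\tilde\gamma$ or
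$\lambda^3\tilde\gamma$, where the first case applies. Both sides are continuous
at $\lambda=1$, because the pole remains simple.

{\bf(ii)} Move the contour to $\TT$. By (i), the poles that are crossed give the
discrete part of the right hand side. On $\TT$, average the integrand over
$\gamma\leftrightarrow\gamma^{-1}$. By \eqref{cexp} this replaces
$\Phi_\gamma(x)/K\cc(\gamma^{-1})$ by $\frac12\Delta(\gamma)\phi_\gamma(x)$, which
gives the continuous part.
\end{proof}

\section{The Green function}

For $\gamma\in\DD\setminus S$ we have $W(\gamma)\neq0$. For $f\in\Dfin$ we then
define
\begin{equation}\label{green}
(G_\gamma f)(x)=\frac{1}{W(\gamma)}\sum_{y\in I}
\phi_\gamma(x\wedge y)\Phi_\gamma(x\vee y)f(y)\,|w(y)|,
\end{equation}
where $x\wedge y=\min(x,y)$ and $x\vee y=\max(x,y)$.

\begin{lem}\label{greenlem}
Let $f\in\Dfin$ and $\gamma\in\DD\setminus\RR$, and put $\mu=\mu(\gamma)$,
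$u=G_\gamma f$. Then $u\in\cH$ and $(L-\mu)u=f$ on $I$. Furthermore,
\begin{equation}\label{bound}
\Bigl|\mu\langle u,f\rangle+\|f\|^2\Bigr|\leq\frac{\|f\|\,\|Lf\|}{|\im\mu|},
\end{equation}
and for all $\delta\in S\cup\TT$ with $\delta\neq\pm1$,
\begin{equation}\label{cauchy}
\langle u,\phi_\delta\rangle=\frac{\langle f,\phi_\delta\rangle}{\mu(\delta)-\mu}.
\end{equation}
\end{lem}

\begin{proof}
Fix $y\in I$. The function $v(x)=\phi_\gamma(x\wedge y)\Phi_\gamma(x\vee y)$
satisfies $Lv=\mu v$ at every $x\neq y$. The difference
$v-\Phi_\gamma(y)\phi_\gamma$ vanishes for $x\leq y$. So only the right neighbour
$y'$ of $y$ contributes at $x=y$, and
\[
|w(y)|\bigl((L-\mu)v\bigr)(y)=|w(y)|\,C\,
\bigl(\phi_\gamma(y)\Phi_\gamma(y')-\Phi_\gamma(y)\phi_\gamma(y')\bigr)=W(\gamma).
\]
Here $y'=qy$, $C=A(y)$ if $y<0$, and $y'=y/q$, $C=B(y)$ if $y>0$. This proves
$(L-\mu)u=f$.

In a two-sided neighbourhood of $0$ the function $u$ coincides with an element of
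$V_\mu$, and for large $x$ it is a multiple of $\Phi_\gamma$. Hence $u\in\cH$,
and Lemma \ref{sym} applies with $\rho=|\gamma|$ to the pairs $(u,u)$ and $(u,f)$.
The first pair shows that $\langle Lu,u\rangle=\mu\|u\|^2+\langle f,u\rangle$ is
real, so that $|\im\mu|\,\|u\|\leq\|f\|$. The second gives
$\mu\langle u,f\rangle+\|f\|^2=\langle u,Lf\rangle$. Together they prove
\eqref{bound}.

Finally $\phi_\delta(x_n)=\cO(a^n)$, by \eqref{cexp} if $\delta\in\TT$ and by
Lemma \ref{shift}(i) if $\delta\in S$. Since $\mu(\delta)$ is real, Lemma
\ref{sym} for the pair $(u,\phi_\delta)$ gives \eqref{cauchy}.
\end{proof}

\section{The Plancherel formula and the inversion formula}

Let $L^2_{sym}(\nu)$ consist of the $g\in L^2(\nu)$ with
$g(\gamma)=g(\gamma^{-1})$ almost everywhere on $\TT$. The big $q$-Jacobi function
transform and its prospective inverse are
\[
(\cF f)(\gamma)=\langle f,\phi_\gamma\rangle,\qquad
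(\cG g)(x)=\int g(\gamma)\phi_\gamma(x)\,d\nu(\gamma).
\]
As in \cite{KS}, they are first defined for $f\in\cH$ with bounded support, and
for $g\in L^2_{sym}(\nu)$ vanishing at all but finitely many points of $S$. Both
domains are dense. Recall that $\phi_\gamma$ is real for $\gamma\in\TT\cup S$.

\begin{prop}\label{planch}
For $f\in\Dfin$ we have $\int|\cF f|^2\,d\nu=\|f\|^2$.
\end{prop}

\begin{proof}
Let $0<r<\min(a,1/a)$ with $\pm r\notin S$, and put
\[
P_r(\gamma)=1-\Bigl(\frac{\gamma+\gamma^{-1}}{r+r^{-1}}\Bigr)^2
=\frac{(1-r^2\gamma^2)(1-r^2\gamma^{-2})}{(1+r^2)^2}.
\]
We compute the integral
\[
J(r)=\frac{1}{2\pi i}\oint_{|\gamma|=r}P_r(\gamma)\,\langle G_\gamma f,f\rangle\,
\mu'(\gamma)\,d\gamma
\]
in two ways.

By \eqref{W} we have $\mu'(\gamma)/W(\gamma)=1/K\gamma\,\cc(\gamma^{-1})$. Insert
\eqref{green}, so that $J(r)$ becomes a finite sum over $x$ and $y$. Apply Lemma
\ref{shift}(ii) to each term, at the point $x\vee y$ and with
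$F(\gamma)=P_r(\gamma)\phi_\gamma(x\wedge y)$. The resulting kernel is
$\phi_\gamma(x\wedge y)\phi_\gamma(x\vee y)=\phi_\gamma(x)\phi_\gamma(y)$, so
\[
J(r)=\int_{|\gamma|>r}P_r(\gamma)\,|(\cF f)(\gamma)|^2\,d\nu(\gamma).
\]
On $\TT\cup S$ the function $P_r$, cut off to $|\gamma|>r$, is non-negative and
increases to $1$ as $r\downarrow0$. By monotone convergence
$J(r)\to\int|\cF f|^2d\nu$.

On the other hand, for $\gamma=re^{i\vartheta}$ we have
\[
|P_r(\gamma)|\leq|1-e^{-2i\vartheta}|=2|\sin\vartheta|,\qquad
|\im\mu(\gamma)|=a(r^{-1}-r)|\sin\vartheta|.
\]
So \eqref{bound} shows that
\[
P_r(\gamma)\mu(\gamma)\langle G_\gamma f,f\rangle=-P_r(\gamma)\|f\|^2+\cO(r),
\]
uniformly on the circle $|\gamma|=r$. Since $\gamma\mu'(\gamma)/\mu(\gamma)$ is
bounded near $0$, it follows that
\[
J(r)=-\frac{\|f\|^2}{2\pi i}\oint_{|\gamma|=r}P_r(\gamma)
\frac{\mu'(\gamma)}{\mu(\gamma)}\,d\gamma+\cO(r)=P_r(a)\|f\|^2+\cO(r).
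\]
For the last step, note that $P_r$ is a polynomial in $\mu$ with constant term
$P_r(a)$, and that $\mu$ has one simple pole and no zeros inside the circle. As
$P_r(a)\to1$, we conclude that $J(r)\to\|f\|^2$.
\end{proof}

\begin{thm}[Koelink and Stokman {\cite[Theorem 9.1]{KS}}]\label{main}
Let $z>0$ and $(a,b,c)\in V$. Then $\cF$ and $\cG$ have unique extensions to
isometric isomorphisms of $\cH$ onto $L^2_{sym}(\nu)$ and of $L^2_{sym}(\nu)$ onto
$\cH$, and these are inverse to each other.
\end{thm}

\begin{proof}
By Proposition \ref{planch}, $\cF|_{\Dfin}$ extends uniquely to an isometry
$\cF:\cH\to L^2_{sym}(\nu)$. If $f\in\cH$ and the sum
$\langle f,\phi_\gamma\rangle$ converges absolutely for $\nu$-almost all $\gamma$,
then it equals $\cF f$, because the finite truncations of $f$ converge to $f$ in
norm. This applies to $f$ with bounded support, since $\phi_\gamma$ is bounded
near $0$. It also applies to the functions $u$ of Lemma \ref{greenlem}.

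Let $f_x$ be equal to $1/|w(x)|$ at $x\in I$ and zero elsewhere, so that
$(\cF f_x)(\gamma)=\phi_\gamma(x)$. In particular $\cF f_{-1}=1$, and $\nu$ is a
finite measure. Every $\zeta\in\CC\setminus\RR$ equals $\mu(\gamma)$ for some
$\gamma\in\DD\setminus\RR$, and by \eqref{cauchy}
\[
(\cF G_\gamma f_{-1})(\delta)=\frac{1}{\mu(\delta)-\zeta}\qquad
\text{for $\nu$-almost all }\delta.
\]
The map $\mu$ identifies $L^2_{sym}(\nu)$ with the $L^2$-space of a finite measure
on $\RR$. The functions $(\,\cdot-\zeta)^{-1}$, $\zeta\notin\RR$, span a dense
subspace of $C_0(\RR)$, hence of that $L^2$-space. The range of the isometry $\cF$
is closed and contains them, so $\cF$ is surjective.

Finally, for every $g\in L^2_{sym}(\nu)$ and $x\in I$,
\[
(\cF^{-1}g)(x)=\langle\cF^{-1}g,f_x\rangle
=\int g\,\overline{\cF f_x}\,d\nu=\int g(\gamma)\phi_\gamma(x)\,d\nu(\gamma).
\]
So $\cF^{-1}$ is the continuous extension of $\cG$. The integral converges
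absolutely for all $g\in L^2_{sym}(\nu)$.
\end{proof}

The dual orthogonality relations and the quadratic norms of the square integrable
eigenfunctions, also due to \cite{KS}, are immediate consequences.

\begin{cor}
{\bf(i)} The functions $\gamma\mapsto\phi_\gamma(x)$, $x\in I$, form an orthogonal
basis of $L^2_{sym}(\nu)$, with quadratic norms $1/|w(x)|$.

{\bf(ii)} The functions $\phi_{\tilde\gamma}$, $\tilde\gamma\in S$, are mutually
orthogonal in $\cH$, with quadratic norms $1/\nu(\{\tilde\gamma\})$.
\end{cor}

\begin{proof}
Apply $\cF$ to the orthogonal basis $\{f_x\}_{x\in I}$ of $\cH$, and $\cG$ to the
indicator functions of the points of $S$.
\end{proof}

\end{document}
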